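\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\E{\mathbb{E}}
\def\bfW{\mathbf{W}}\def\cX{\mathcal{X}}\def\cM{\mathcal{M}}
\def\cG{\mathcal{G}}\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}
\def\txtd{\mathrm{d}}\def\txtD{\mathrm{D}}\def\eps{\varepsilon}

\title{Approximations beyond all orders of center manifolds\\
for rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

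\begin{document}
\maketitle

\begin{abstract}
Polynomial approximations of a fixed order are known for center manifolds of
planar rough differential equations (RDEs) whose diffusion coefficient vanishes
to third order. We prove error bounds of every order with explicit constants.
They hold for analytic coefficients in any dimension, for geometric rough paths
of any H\"older regularity, and for an arbitrary linear part of the noise.
Without linear noise the Taylor series is of Gevrey type and its optimal
truncation has an exponentially small error, also for rough PDEs. With commuting
linear fractional noise of Hurst index $H$, the logarithm of the $q$-th
coefficient is at most of order $(q\sqrt{\log\log q})^{1/(1-H)}$. Examples show
that both growth rates, and the error rates they yield, are optimal.
\end{abstract}

\section{Introduction}

A center manifold is rarely known explicitly, so in practice it is replaced by a
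Taylor polynomial \cite{Carr}. One then needs to know how large the error is, and
how far it can be reduced by raising the order. We study these questions for the
RDE
\begin{equation}\label{rde}
\txtd U_t=[AU_t+F(U_t)]~\txtd t+G(U_t)~\txtd\bfW_t,
\end{equation}
driven by a geometric $\gamma$-H\"older rough path, near the equilibrium $0$.

Center manifolds for \eqref{rde} were constructed by Kuehn and Neam\c tu
\cite{KN,KNP} with the Lyapunov-Perron method, and by Ghani Varzaneh and Riedel
\cite{GVR} with the multiplicative ergodic theorem. Recent extensions are given in
\cite{GL,GV}. The work closest to ours is that of Blessing Neam\c tu and Rudik
\cite{BR}. For a fixed order $q$ they prove
$|h^c(\xi)-\phi_q(\xi)|\le K|\xi|^{q+1}$, where $h^c$ describes the manifold and
$\phi_q$ is a polynomial whose coefficients are stationary solutions of RDEs. They
consider one center and one stable direction, $\gamma>1/3$, and polynomial $F$ and
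$G$ with $G(u)=O(|u|^3)$. The existence and smallness of the stationary solutions
are assumed, and the dependence on $q$ is not studied. Earlier approximations of
fixed order, for stochastic and nonautonomous equations, can be found in
\cite{Boxler,CLW1,PR}. Stationary Taylor coefficients also appear in the normal
forms of Arnold and Imkeller \cite{AI} and, for hyperbolic RDEs, of Chiusole, Kuehn
and Semenowicz \cite{CKS}. These series are treated formally.

We only require that $F$ and $G$ are analytic near $0$. The dimension, the
exponent $\gamma$ and the linear part $\txtD G(0)$ are arbitrary, and unstable
directions are allowed. We construct the coefficients and show that every local
center manifold satisfies
\[
|h^c(\xi,\omega)-\phi_q(\xi,\omega)|\le Z_{q+1}(\omega)|\xi|^{q+1}
\qquad\text{for all }q\ge1,
\]
with explicit tempered constants. Their growth in $q$ depends strongly on the
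presence of linear noise. Suppose first that $F,G=O(|u|^{a+1})$ with $a\ge1$, and
that the largest Jordan block of $A$ on the center subspace has size $p+1$. Then
$Z_q\le Z(\omega)(Cq^\nu)^q$ with $\nu=p+(p+1)/a$, and a suitable deterministic
choice of $q=q(|\xi|)$ gives
\begin{equation}\label{intro1}
|h^c(\xi,\omega)-\phi_q(\xi,\omega)|\le Z(\omega)\exp\big(-c|\xi|^{-1/\nu}\big).
\end{equation}
In the setting of \cite{BR} one can take $\nu=1$, so the polynomial error improves
to $e^{-c/|\xi|}$. The bound \eqref{intro1} also holds for parabolic rough PDEs,
an extension which \cite{BR} anticipated for a fixed order. Suppose next that
$\txtD G(0)\neq0$, that the linear parts commute, and that the noise is a
fractional Brownian motion with Hurst index $H$. Then the series need not be of
any Gevrey class. With $\ell=\log(1/|\xi|)$, optimal truncation now gives
\begin{equation}\label{intro2}
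|h^c(\xi,\omega)-\phi_q(\xi,\omega)|\le
Z(\omega)\exp\Big(-c\big(\ell/\sqrt{\log\log\ell}\,\big)^{1/H}\Big).
\end{equation}
Up to the constants, neither rate can be improved by any method of approximation,
since two center manifolds of the same equation can differ by this much.

For deterministic analytic vector fields, exponentially small remainders are due
to Iooss and Lombardi \cite{IL} and, in the time-periodic case, to J\'ez\'equel
\cite{Jez}. Precise Gevrey asymptotics for planar saddle-nodes are given in
\cite{Kri}. We are not aware of such bounds for random center manifolds. Our proof
does not estimate the recursion for the coefficients. It uses a Lyapunov-Perron
problem on a finite time interval, solved in the complex domain. Finite time
horizons are classical in the graph transform and are used in the backward-forward
schemes of Chekroun, Liu and Wang \cite{CLW2}. The reduction to unit time steps
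follows \cite{KN}. The passage from exponentially close holomorphic functions to
Gevrey bounds is in the spirit of the Ramis-Sibuya theorem, see \cite{Balser}.

\subsection*{Structure of the paper}
Section~\ref{sec:p} contains the background on rough paths, random dynamics and
local center manifolds. Section~\ref{sec:main} leads to the main result,
Theorem~\ref{thm:main}. In Section~\ref{sec:app} we show its optimality, treat
rough PDEs and compare with earlier results. Appendix~\ref{app} proves that the
manifolds to which the theorem applies exist.

\section{Preliminaries}\label{sec:p}

Throughout, $C$ and $c$ are positive deterministic constants. They may change from
line to line and never depend on $q$, $n$ or $\xi$.

\subsection{Rough paths}
Fix $\gamma\in(0,1/2]$. A geometric $\gamma$-H\"older rough path
$\bfW=(W^{(1)},\dots,W^{(\lfloor1/\gamma\rfloor)})$ over $W=W^{(1)}$ is, on each
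compact interval, a limit of the iterated integrals of smooth $\R^d$-valued paths
in the $\gamma$-H\"older rough path metric. We use the homogeneous norm
\[
\|\bfW\|_{\gamma;I}=\max_k\ \sup_{\tau<t\text{ in }I}
\frac{|W^{(k)}_{\tau,t}|^{1/k}}{(t-\tau)^\gamma}.
\]
The dilation by $\epsilon>0$ multiplies $W^{(k)}$ by $\epsilon^k$ and this norm by
$\epsilon$. We need the following standard facts.

\begin{theorem}[{\cite[Chapters 10 and 12]{FV}}]\label{thm:rde}
Let $V_0,\dots,V_d$ be vector fields on a Euclidean space which, together with
their derivatives up to order $\lfloor1/\gamma\rfloor+2$, are bounded by
$\Lambda$. Then $\txtd Y=V_0(Y)\,\txtd t+\sum_jV_j(Y)\,\txtd\bfW^j$ has a unique
solution. It depends continuously on the initial value and on $\bfW$, uniformly on
compact time intervals. Moreover
\[
|Y_t-Y_\tau|\le C[\Lambda]\big((t-\tau)+\|\bfW\|_{\gamma;[\tau,t]}(t-\tau)^\gamma\big)
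\]
whenever the last bracket is at most one. Linear equations are globally well-posed
and continuous in $\bfW$. Their solution operator over an interval $I$ of length
at most one, and its inverse, are bounded by
$\exp(C(1+\|\bfW\|_{\gamma;I}^{1/\gamma}))$.
\end{theorem}

\subsection{Random dynamics}
Let $\cX$ be a Euclidean space and $\cX_\C$ its complexification.

\begin{assumptions}\label{ass}\leavevmode
\begin{itemize}
\item[(\textbf{W})] $(\Omega,\mathcal F,\mathbb P,(\theta_t)_{t\in\R})$ is an
ergodic metric dynamical system. $\bfW$ is a geometric $\gamma$-H\"older rough
path cocycle, that is, $\bfW_{\tau,\tau+t}(\omega)=\bfW_{0,t}(\theta_\tau\omega)$.
The random variable $w=\|\bfW\|_{\gamma;[-1,1]}$ has moments of all orders.
\item[(\textbf{C})] $F$ and $G=(G_1,\dots,G_d)$ are real analytic near $0$, with
$F(0)=0$, $\txtD F(0)=0$ and $G(0)=0$. We write $B_j=\txtD G_j(0)$.
\item[(\textbf{L})] Zero is a Lyapunov exponent of the linearized equation
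$\txtd V=AV\,\txtd t+\sum_jB_jV\,\txtd\bfW^j$. We fix $\beta>0$ smaller than the
modulus of every nonzero exponent.
\end{itemize}
\end{assumptions}

Condition (\textbf{W}) holds for fractional Brownian motion with $H>1/4$ and
$\gamma<H$, see \cite{BRS,FV}. If $d=1$, it holds for every $H\in(0,1)$. All
statements below are made on a $\theta$-invariant set of full measure. Suprema
over real times are measurable for the completion of $\mathcal F$, which suffices
for us. A nonnegative random variable $Z$ is \emph{tempered} if
$\sup_te^{-\eta|t|}Z(\theta_t\omega)<\infty$ for all $\eta>0$. The Borel-Cantelli
lemma gives
\begin{equation}\label{wgrowth}
\sup_{|t|\le n}w(\theta_t\omega)=O(n^\eta)\qquad\text{for every }\eta>0.
\end{equation}

Choose $R_0\in(0,1]$ such that $F$ and $G$ are holomorphic and bounded on the
complex ball of radius $4R_0$. We write $\varphi(t,\omega,u)$ for the solution of
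\eqref{rde} with initial value $u\in\cX_\C$. It is said to be \emph{defined} as
long as it stays in the closed ball of radius $R_0$. It is a local cocycle.

Let $\Phi_{t,\tau}$ be the solution operator of the linearized equation from time
$\tau$ to time $t$. By Theorem~\ref{thm:rde} the multiplicative ergodic theorem
applies, see \cite[Theorem 3.4.11 and Section 4.3]{Arnold}. It provides exponents
$\chi_i$, invariant projections $P_i(\omega)$ and, for each $\eta>0$, a finite
$C_\eta(\omega)$ with $C_\eta(\theta_t\omega)\le e^{\eta|t|}C_\eta(\omega)$ and
$\|\Phi_{t,0}P_i(\omega)\|\le C_\eta(\omega)e^{\chi_it+\eta|t|}$ for all $t\in\R$.
Grouping the exponents by sign gives the splitting
$\cX=\cX^s(\omega)\oplus\cX^c(\omega)\oplus\cX^u(\omega)$. We set
$\cX^h=\cX^s\oplus\cX^u$, and denote the projections at $\theta_\tau\omega$ by
$P^s_\tau,P^c_\tau,P^u_\tau,P^h_\tau$.

For an integer $n\ge0$, let $M_n(\omega)$ be the smallest number $\ge1$ such that
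for all $t,\tau\in[-n,n]$
\begin{equation}\label{Mn}
\begin{gathered}
\|\Phi_{t,\tau}P^c_\tau\|\le M_n,\\
\|\Phi_{t,\tau}P^s_\tau\|\le M_ne^{-\beta(t-\tau)}\ \ (t\ge\tau),\qquad
\|\Phi_{t,\tau}P^u_\tau\|\le M_ne^{-\beta(\tau-t)}\ \ (t\le\tau).
\end{gathered}
\end{equation}
The bounds above show that $M_n=e^{o(n)}$. In two situations more is known. For
$H\in(0,1)$ and $t\ge0$ put
\[
\lambda(t)=\sqrt{\log\log(t+e^e)},\qquad \psi(t)=t^H\lambda(t).
\]

\begin{example}\label{ex:M}\leavevmode
\begin{itemize}
\item[1)] Suppose that there is no linear noise, so that for some integer $a\ge1$
\begin{equation}\tag{\textbf{N}}\label{N}
F(u)=O(|u|^{a+1}),\qquad G(u)=O(|u|^{a+1}).
\end{equation}
Then $\Phi_{t,\tau}=e^{(t-\tau)A}$. Hence $M_n$ is deterministic and
$M_n\le C(1+n)^p$, where $p+1$ is the size of the largest Jordan block of $A$ on
$\cX^c$.
\item[2)] Suppose that $A,B_1,\dots,B_d$ commute and that $W$ is a fractional
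Brownian motion with Hurst index $H$. Then
$\Phi_{t,\tau}=e^{(t-\tau)A}\exp(\sum_jB_j(W^j_t-W^j_\tau))$, and the splitting is
the spectral splitting of $A$. The law of the iterated logarithm \cite{Arcones}
states that
\begin{equation}\label{lil}
\limsup_{T\to\infty}\frac{W^j_{\pm T}}{\psi(T)}
=\limsup_{T\to\infty}\frac{|W^j_{\pm T}|}{\psi(T)}=\sqrt2 .
\end{equation}
Therefore $\log M_n=O(\psi(n))$.
\end{itemize}
\end{example}

\subsection{Existence of local random center manifolds}
Center manifolds are not unique. To cover the different constructions at once, we
use a weak definition, which asks for neither smoothness nor tangency.

\begin{definition}\label{def:cm}
Let $0<\rho\le1\le L$ be random variables such that $1/\rho$ and $L$ are tempered.
A \emph{local center manifold} is a family of graphs
\[
\cM(\omega)=\{\xi+h^c(\xi,\omega):\xi\in\cX^c(\omega),\ |\xi|\le\rho(\omega)\}
\]
of continuous maps $h^c(\cdot,\omega)$ into $\cX^h(\omega)$ with two properties:
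\begin{itemize}
\item[(i)] $|\xi+h^c(\xi,\omega)|\le L(\omega)|\xi|$;
\item[(ii)] if $u\in\cM(\omega)$, if $\varphi(1,\omega,u)$ is defined and if
$|P^c_1\varphi(1,\omega,u)|\le\rho(\theta_1\omega)$, then
$\varphi(1,\omega,u)\in\cM(\theta_1\omega)$.
\end{itemize}
Put $\rho_n=\inf_{|t|\le n}\rho(\theta_t\omega)$ and
$L_n=\sup_{|t|\le n}L(\theta_t\omega)$. We speak of
\begin{itemize}
\item[] \emph{case} (I) if \eqref{N} holds, $L$ is constant and $\rho_n^{-a}=o(n)$;
\item[] \emph{case} (II) if $\log(M_nL_n/\rho_n)=O(\psi(n))$ for a given
$H\in(0,1)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exist}
Under Assumptions~\ref{ass} a local center manifold exists. If \eqref{N} holds, it
can be chosen in case {\rm(I)}. If $\log M_n=O(\psi(n))$, it can be chosen in case
{\rm(II)}.
\end{lemma}

The proof is the usual Lyapunov-Perron argument and is given in
Appendix~\ref{app}.

\begin{remark}\label{rem:KN}
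The function $h^c$ of \cite{KN,BR} is the restriction of a function with a
deterministic Lipschitz constant, whose graph is invariant under the time-one map
of a truncated equation. The truncation is inactive for initial values in a ball
whose radius is the inverse of a polynomial in $w$. By \eqref{wgrowth}, this $h^c$
is therefore a restriction of a local center manifold in case (I).
\end{remark}

\section{Main Result}\label{sec:main}

\subsection{Our setting}
We impose Assumptions~\ref{ass} and fix a local center manifold. We look for
random homogeneous polynomials
$\alpha_i(\cdot,\omega):\cX^c(\omega)\to\cX^h(\omega)$ of degree $i\ge2$, and write
\[
\phi_q=\sum_{i=2}^q\alpha_i,\qquad \phi_1=0,\qquad
\|\alpha_i\|=\sup_{|\xi|\le1}|\alpha_i(\xi)|.
\]
The parameters $a$ and $K\ge1$ are chosen as follows:
\begin{equation}\label{K}
\begin{aligned}
&a\text{ as in \eqref{N}},&&K=C(1+w)&&\text{in case (I)},\\
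&a=1,&&K=\exp\big(C(1+w^{1/\gamma})\big)&&\text{otherwise}.
\end{aligned}
\end{equation}
The first choice is available whenever \eqref{N} holds.

\subsection{Rough path estimates}

\begin{lemma}\label{lem:flow}
If $C$ in \eqref{K} is large enough, the following holds for
$-1\le\tau\le t\le1$ with $t-\tau\le1$. The map
$\varphi(t-\tau,\theta_\tau\omega,\cdot)$ is defined and holomorphic in a
neighborhood of the ball $\{u\in\cX_\C:K(\omega)|u|^a\le1\}$. On this ball it
equals $\Phi_{t,\tau}+N$, where
\[
\|\Phi_{t,\tau}\|\le K(\omega),\qquad N(0)=0,\qquad
\|\txtD N(u)\|\le K(\omega)|u|^a.
\]
\end{lemma}

\begin{proof}
Put $b=a$ for the first choice in \eqref{K} and $b=0$ for the second. For
$0<\epsilon\le R_0$, the path $v=U/\epsilon$ solves the RDE with vector fields
$Av+\epsilon^{-1}F(\epsilon v)$ and $\epsilon^{-1-b}G(\epsilon v)$, driven by the
dilation of $\bfW$ by $\epsilon^b$. These fields are holomorphic on $\{|v|<4\}$
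and bounded there uniformly in $\epsilon$. Regard $\cX_\C$ as a real space and
multiply them by a fixed cut-off, which equals one on $\{|v|\le2\}$ and vanishes
outside $\{|v|\le3\}$. By Cauchy's estimates and Theorem~\ref{thm:rde}, there is
$c_0\in(0,1)$ with the following property. A solution starting in $\{|v|\le1\}$
stays in $\{|v|\le3/2\}$ on every subinterval of $[-1,1]$ whose length $l$
satisfies
\[
l\le c_0,\qquad \epsilon^b\,w\,l^\gamma\le c_0 .
\]
For smooth paths close to $\bfW$ the solutions then stay in $\{|v|<2\}$, where the
equation is a holomorphic ODE. The solution map is a uniform limit of holomorphic
maps, and hence holomorphic.

Divide $[\tau,t]$ into $m$ equal pieces, where
\[
\begin{aligned}
m&=\lceil1/c_0\rceil,&\epsilon_*&=\min\{R_0,(c_0/(1+w))^{1/a}\}&&\text{if }b=a,\\
m&=\lceil1/c_0+(w/c_0)^{1/\gamma}\rceil,&\epsilon_*&=R_0&&\text{if }b=0.
\end{aligned}
\]
For $\epsilon\le\epsilon_*/2$, each piece maps the ball of radius $\epsilon$ into
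the ball of radius $2\epsilon$. So the solution map over $[\tau,t]$ sends the ball
of radius $r=2^{-m}\epsilon_*$ holomorphically into the ball of radius
$\epsilon_*$. For smooth drivers it equals $\Phi_{t,\tau}u+O(|u|^{a+1})$. This
persists in the limit because Taylor coefficients converge.

It follows that $\|\Phi_{t,\tau}\|\le2^m$ and that $|N|\le2\epsilon_*$ on the ball
of radius $r$. The Schwarz lemma gives $|N(u)|\le2\epsilon_*(|u|/r)^{a+1}$.
Cauchy's estimate on the ball of radius $|u|$ around $u$ then gives
$\|\txtD N(u)\|\le2^{a+2+m}r^{-a}|u|^a$ for $|u|<r/2$. Thus every
$K\ge2^{a+2+m}r^{-a}$ has the stated properties, and \eqref{K} satisfies this
inequality for large $C$.
\end{proof}

\subsection{The general idea}
The function $h^c$ is in general not analytic. We compare it with the function
$h_n$ obtained by solving the Lyapunov-Perron problem on $[-n,n]$ only. This
function is holomorphic on a ball of radius $r_n=e^{-o(n)}$. On that ball it is
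within roughly $e^{-\beta n}$ of $h^c$, and $h_{n+1}$ is equally close to $h_n$ on
the ball of radius $r_{n+1}$. Cauchy's estimates for the differences $h_{n+1}-h_n$
then yield the coefficients and the remainders of all orders at once. Everything
depends on how fast $r_n$ shrinks. Under \eqref{N} the size of the noise enters
$r_n$ only through an ergodic sum, which is why the rate does not depend on
$\gamma$.

\subsection{Discretization}
Fix $\omega$ and write
$\varphi_j=\varphi(1,\theta_j\omega,\cdot)=\Phi_{j+1,j}+N_j$ for $j\in\Z$. Put
\[
K_j=\int_j^{j+1}K(\theta_t\omega)~\txtd t,\qquad
\kappa_n=\int_{-n-1}^{n+1}K(\theta_t\omega)~\txtd t .
\]
Some $t\in[j,j+1]$ satisfies $K(\theta_t\omega)\le K_j$. Applying
Lemma~\ref{lem:flow} at $\theta_t\omega$, we see that it holds on subintervals of
$[j,j+1]$ with the constant $K_j$. We define
\begin{equation}\label{radii}
\delta_n=\min\big\{\rho_n,\,(8e^\beta L_nM_n\kappa_n)^{-1/a}\big\},\qquad
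r_n=\frac{\delta_n}{2L_nM_n},\qquad \eps_n=6M_ne^{-\beta n}.
\end{equation}
For $-n\le j<n$, the map $N_j$ has the Lipschitz constant $\ell_j=K_j\delta_n^a$
on the ball of radius $\delta_n$, and
\begin{equation}\label{lipsum}
\sum_{j=-n}^{n-1}\ell_j\le\frac1{8e^\beta L_nM_n}.
\end{equation}
Each of the sequences $X_n=M_n,\ 1/\delta_n,\ 1/r_n$ is nondecreasing, and by
construction and \eqref{wgrowth} it satisfies
\begin{equation}\label{shift}
X_n(\omega)=e^{o(n)},\qquad
X_n(\theta_t\omega)\le X_{n+m}(\omega)\quad\text{for }|t|\le m.
\end{equation}
Moreover $r_n\to0$, because $\kappa_n\to\infty$.

An \emph{$n$-orbit} is a sequence $(u_k)_{|k|\le n}$ in $\cX_\C$ with
$|u_k|\le\delta_n$ and $u_{k+1}=\varphi_k(u_k)$. Let $\cG=\cG^c+\cG^h$, where
\[
\cG^c(k,l)=\begin{cases}\Phi_{k,l}P^c_l&0<l\le k,\\
-\Phi_{k,l}P^c_l&k<l\le0,\\0&\text{otherwise},\end{cases}
\qquad
\cG^h(k,l)=\begin{cases}\Phi_{k,l}P^s_l&l\le k,\\
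-\Phi_{k,l}P^u_l&l>k.\end{cases}
\]
For $|k|,|l|\le n$ we have $\|\cG^c(k,l)\|\le M_n$ and
$\|\cG^h(k,l)\|\le M_ne^{-\beta|k-l|}$. By variation of constants, a sequence with
$|u_k|\le\delta_n$ is an $n$-orbit if and only if
\begin{equation}\label{voc}
u_k=\Phi_{k,0}P^c_0u_0+\Phi_{k,-n}P^s_{-n}u_{-n}+\Phi_{k,n}P^u_nu_n
+\sum_{j=-n}^{n-1}\cG(k,j+1)N_j(u_j),\qquad|k|\le n.
\end{equation}

\subsection{Fixed point argument}

\begin{lemma}\label{lem:bvp}
For $\xi\in\cX^c(\omega)_\C$ with $|\xi|\le r_n$ there is a unique $n$-orbit with
\[
P^c_0u_0=\xi,\qquad P^s_{-n}u_{-n}=0,\qquad P^u_nu_n=0 .
\]
It is holomorphic in $\xi$, it is real for real $\xi$, and
$\max_k|u_k|\le2M_n|\xi|$. The function $h_n(\xi,\omega):=P^h_0u_0$ satisfies
$h_n(\xi,\omega)=O(|\xi|^2)$, and $h_0=0$.
\end{lemma}

\begin{proof}
By \eqref{voc}, these orbits are the fixed points of
\[
(Ju)_k=\Phi_{k,0}\xi+\sum_{j=-n}^{n-1}\cG(k,j+1)N_j(u_j)
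\]
in the set $\{\max_k|u_k|\le\delta_n\}$. By \eqref{lipsum}, $J$ has Lipschitz
constant at most $2M_n\sum_j\ell_j\le1/4$ in the maximum norm. Since
$|(J0)_k|\le M_n|\xi|\le\delta_n/2$, it maps the set into itself. The fixed point
obeys the stated bound, and it is the uniform limit of the iterates $J^m0$, which
are holomorphic in $\xi$. Finally
$h_n=\sum_j\cG^h(0,j+1)N_j(u_j)=O(|\xi|^2)$, and this sum is empty for $n=0$.
\end{proof}

By uniqueness, the germ of $h_n$ at zero depends only on the equation and on $n$.
The next lemma shows that every small orbit passes close to the graph of $h_n$.

\begin{lemma}\label{lem:comp}
Every $n$-orbit with $|P^c_0u_0|\le r_n$ satisfies
$|P^h_0u_0-h_n(P^c_0u_0,\omega)|\le\eps_n$. In particular,
\begin{equation}\label{cauchyseq}
|h_{n+1}(\xi,\omega)-h_n(\xi,\omega)|\le\eps_n\qquad
\text{for all complex }\xi\text{ with }|\xi|\le r_{n+1}.
\end{equation}
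\end{lemma}

\begin{proof}
Let $\tilde u$ be the orbit of Lemma~\ref{lem:bvp} with $\xi=P^c_0u_0$. Put
$v=u-\tilde u$ and $\|v\|_*=\max_ke^{-\beta|k|}|v_k|$. We subtract the two
identities \eqref{voc} and multiply by $e^{-\beta|k|}$. The first terms cancel.
Each of the two boundary terms is at most
$2\delta_nM_ne^{-\beta(n\pm k)-\beta|k|}\le2M_ne^{-\beta n}$.

We have $|j|\le|k|$ whenever $\cG^c(k,j+1)\ne0$, and
$|j|\le|k|+|k-j-1|+1$ always. Hence
\[
e^{-\beta|k|}\,\|\cG(k,j+1)\|\,e^{\beta|j|}\le M_n(1+e^\beta)\le2e^\beta M_n .
\]
With \eqref{lipsum} we obtain $\|v\|_*\le4M_ne^{-\beta n}+\frac14\|v\|_*$. Thus
$|v_0|\le\|v\|_*\le\eps_n$. An $(n+1)$-orbit restricts to an $n$-orbit, which
gives \eqref{cauchyseq}.
\end{proof}

\begin{lemma}\label{lem:hc}
For real $\xi\in\cX^c(\omega)$ with $|\xi|\le r_n$ we have
$|h^c(\xi,\omega)-h_n(\xi,\omega)|\le\eps_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp} it suffices to find an $n$-orbit with
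$u_0=\xi+h^c(\xi,\omega)$. Consider the compact convex set of sequences
$x=(x_k)_{|k|\le n}$ with $x_k\in\cX^c(\theta_k\omega)$ and
$|x_k|\le\delta_n/L_n$. As $\delta_n\le\rho_n$, the points
$u_k(x)=x_k+h^c(x_k,\theta_k\omega)$ are well defined, and $|u_k(x)|\le\delta_n$.
The continuous map
\[
x\mapsto\Big(\Phi_{k,0}\xi+\sum_{j=-n}^{n-1}\cG^c(k,j+1)N_j(u_j(x))\Big)_{|k|\le n}
\]
has components of norm at most
$M_nr_n+M_n\delta_n\sum_j\ell_j\le\delta_n/L_n$. By Brouwer's theorem it has a
fixed point. This point satisfies $x_0=\xi$ and $x_{k+1}=P^c_{k+1}\varphi_k(u_k)$.
By Definition~\ref{def:cm}\,(ii), $\varphi_k(u_k)$ lies on
$\cM(\theta_{k+1}\omega)$, so it equals $u_{k+1}$.
\end{proof}

\subsection{Approximation of local center manifolds}
Let $d_{n,i}$ be the term of degree $i\ge2$ in the Taylor series of
$h_{n+1}-h_n$. By \eqref{cauchyseq} and Cauchy's estimate on complex lines,
\begin{equation}\label{dni}
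|d_{n,i}(\xi)|\le\eps_n\,(|\xi|/r_{n+1})^i\qquad\text{for all }\xi .
\end{equation}
By \eqref{shift} the following series converge:
\begin{equation}\label{defZ}
\alpha_i=\sum_{n\ge0}d_{n,i},\qquad
Z_q=12e^\beta\sum_{n\ge1}M_ne^{-\beta n}\Big(\frac2{r_n}\Big)^q .
\end{equation}
Thus $\alpha_i$ is the limit of the terms of degree $i$ of $h_n$. It is
measurable, it does not depend on the chosen manifold, and
$\|\alpha_i\|\le Z_i$. We first identify these coefficients with the stationary
solutions used in \cite{BR}.

\begin{lemma}\label{lem:coeff}\leavevmode
\begin{itemize}
\item[1)] For $t\ge0$ the formal series $\phi=\sum_{i\ge2}\alpha_i$ satisfies
\begin{equation}\label{inv}
P^h_t\varphi\big(t,\omega,\xi+\phi(\xi,\omega)\big)
=\phi\big(P^c_t\varphi(t,\omega,\xi+\phi(\xi,\omega)),\theta_t\omega\big).
\end{equation}
Up to null sets, $\phi_q$ is the only random polynomial with terms of degree
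$2,\dots,q$ which satisfies \eqref{inv} for $t=1$ up to degree $q$.
\item[2)] Suppose that the splitting is deterministic and invariant under $A$ and
all $B_j$, as in Example~\ref{ex:M}. Put $f_0=A+F$ and $f_j=G_j$, and let
$\mathcal V_j(\phi)$ be the Taylor polynomial of degree $q$ of
$P^hf_j(x+\phi(x))-\txtD\phi(x)P^cf_j(x+\phi(x))$. Then
$t\mapsto\phi_q(\cdot,\theta_t\omega)$ is the unique stationary solution, among
such polynomials, of
\begin{equation}\label{hier}
\txtd\phi=\mathcal V_0(\phi)~\txtd t+\sum_{j=1}^d\mathcal V_j(\phi)~\txtd\bfW^j_t .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
1) By the cocycle property we may assume $t\in[0,1]$. Let
$r_n'=r_{n+1}/(4\kappa_nM_{n+1}^2)$, so that $1/r_n'=e^{o(n)}$. For $|\xi|<r_n'$
let $u$ be the orbit of Lemma~\ref{lem:bvp}, and put
$\tilde u_k=\varphi(t,\theta_k\omega,u_k)$. Lemma~\ref{lem:flow} gives
\[
|\tilde u_k|\le2\kappa_n|u_k|<r_{n+1}/M_{n+1}.
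\]
By \eqref{shift} and the cocycle property, $\tilde u$ is an $n$-orbit for
$\theta_t\omega$, and $|P^c_t\tilde u_0|<r_n(\theta_t\omega)$. By
Lemma~\ref{lem:comp}, the holomorphic function
$\xi\mapsto P^h_t\tilde u_0-h_n(P^c_t\tilde u_0,\theta_t\omega)$ is bounded by
$6M_{n+1}e^{-\beta n}$ on the ball of radius $r_n'$. Hence each of its Taylor
coefficients tends to zero as $n\to\infty$. Since
$\tilde u_0=\varphi(t,\omega,\xi+h_n(\xi,\omega))$, each of them is a fixed
polynomial in finitely many Taylor coefficients of $h_n(\cdot,\omega)$ and
$h_n(\cdot,\theta_t\omega)$. Passing to the limit proves \eqref{inv}.

Suppose that two solutions agree below degree $i$, and let $\Delta$ be the
difference of their terms of degree $i$. Comparing these terms in \eqref{inv}
gives $\Phi_{1,0}\Delta(\xi,\omega)=\Delta(\Phi_{1,0}\xi,\theta_1\omega)$. We
iterate this identity from time $-n$ for the stable component and from time $n$
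for the unstable one. By \eqref{Mn},
\[
\|P^s_0\Delta(\omega)\|\le M_n^{i+1}e^{-\beta n}\|\Delta(\theta_{-n}\omega)\|,\qquad
\|P^u_0\Delta(\omega)\|\le M_n^{i+1}e^{-\beta n}\|\Delta(\theta_{n}\omega)\|.
\]
By Poincar\'e recurrence, each of the norms on the right is almost surely bounded
along a subsequence. Hence $\Delta=0$.

2) The flow carries the graph of a polynomial without constant and linear terms to
another graph near zero. The $q$-jet of the new graph is a continuous function of
the $q$-jet of the flow at zero. For a smooth driver, the chain rule shows that it
solves \eqref{hier}. When smooth drivers converge to $\bfW$, the jets of the flows
converge uniformly on $[0,1]$ by the proof of Lemma~\ref{lem:flow}. So the jets of
the graphs converge and stay bounded. By Theorem~\ref{thm:rde}, applied after a
cut-off, their limit solves \eqref{hier}. Thus being a stationary solution of
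\eqref{hier} is equivalent to \eqref{inv} up to degree $q$, and 1) applies.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass} hold, and let $h^c$ describe a local center manifold.
Let $\xi\in\cX^c(\omega)$ with $|\xi|\le\rho(\omega)$.
\begin{itemize}
\item[1)] The random variables $Z_q$ in \eqref{defZ} are tempered, and for every
$q\ge1$
\begin{equation}\label{main}
|h^c(\xi,\omega)-\phi_q(\xi,\omega)|\le Z_{q+1}(\omega)\,|\xi|^{q+1}.
\end{equation}
\item[2)] In case {\rm(I)} put $\nu=p+(p+1)/a$, with $p$ as in
Example~\ref{ex:M}. There is a tempered random variable $Z$ such that
\[
\|\alpha_q\|\le Z_q\le Z\,(Cq^\nu)^q\qquad\text{for all }q\ge2 .
\]
For $0<|\xi|\le c$ there is a deterministic order $q=q(|\xi|)$ such that
\[
|h^c(\xi,\omega)-\phi_q(\xi,\omega)|\le Z(\omega)\exp\big(-c|\xi|^{-1/\nu}\big).
\]
\item[3)] In case {\rm(II)} there is a finite random variable $Z$ such that
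\[
\|\alpha_q\|\le Z_q\le Z\exp\big(C(q\lambda(q))^{1/(1-H)}\big)
\qquad\text{for all }q\ge2 .
\]
For $0<|\xi|\le c$ and $\ell=\log(1/|\xi|)$ there is a deterministic order
$q=q(|\xi|)$ such that
\[
|h^c(\xi,\omega)-\phi_q(\xi,\omega)|\le
Z(\omega)\exp\big(-c(\ell/\lambda(\ell))^{1/H}\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
1) Let $\eta\in(0,\beta)$. By \eqref{shift} we have
$M_n(2/r_n)^q\le C_{\eta,q}(\omega)e^{\eta n}$. For $|t|\le m$ this gives
\[
Z_q(\theta_t\omega)\le12e^\beta C_{\eta,q}(\omega)\,e^{\eta m}
\sum_{n\ge1}e^{-(\beta-\eta)n},
\]
so $Z_q$ is tempered.

Let $\xi\ne0$ and put $z_n=2|\xi|/r_{n+1}$. This sequence is nondecreasing and
unbounded. Let $m$ be the first index with $z_m>1$. We claim that
\begin{equation}\label{first}
|h^c(\xi)-h_m(\xi)|\le\eps_mz_m^{q+1}.
\end{equation}
If $m\ge1$, then $|\xi|\le r_m/2$, and Lemma~\ref{lem:hc} applies. If $m=0$, then
$h_0=0$ and $|h^c(\xi)|\le2L|\xi|\le z_0$, while $\eps_0\ge1$. This proves
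\eqref{first}.

For $n<m$ the point $\xi$ lies inside the ball of radius $r_{n+1}$, where the
Taylor series of $h_{n+1}-h_n$ converges. Therefore
\[
h_m(\xi)-\phi_q(\xi)=\sum_{n<m}\ \sum_{i>q}d_{n,i}(\xi)
-\sum_{n\ge m}\ \sum_{i=2}^qd_{n,i}(\xi).
\]
By \eqref{dni}, $|d_{n,i}(\xi)|\le\eps_n2^{-i}z_n^i$. In the first sum $z_n\le1$
and $i\ge q+1$. In the second, $z_n>1$ and $i\le q$. In both cases
$z_n^i\le z_n^{q+1}$. Together with \eqref{first} this gives
\[
|h^c(\xi)-\phi_q(\xi)|\le2\sum_{n\ge0}\eps_nz_n^{q+1}\le Z_{q+1}|\xi|^{q+1}.
\]

2) Here $\E K<\infty$. Birkhoff's theorem gives
$\int_0^tK(\theta_\tau\omega)\,\txtd\tau=t\,\E K+o(|t|)$ as $t\to\pm\infty$. We
also have $\rho_n^{-a}=o(n)$. Hence for every $\eta\in(0,1)$ there is a finite
$C_\eta'(\omega)$ with
\[
\kappa_n(\theta_t\omega)+\rho_n(\theta_t\omega)^{-a}
\le4n\,\E K+\eta(n+|t|)+C'_\eta(\omega)\qquad(n\ge1,\ t\in\R).
\]
Let $D(\omega)\ge0$ be the smallest integer such that
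$\kappa_n+\rho_n^{-a}\le(4\E K+1)(n+D)$ for all $n\ge1$. The last display shows
that $D(\theta_t\omega)\le\eta|t|+C'_\eta(\omega)+1$. So $e^{\beta D}$ is
tempered.

Since $M_n\le C(1+n)^p$, the definition \eqref{radii} gives
$\delta_n^{-a}\le C(n+D)^{p+1}$ and $2/r_n\le C(n+D)^\nu$. We substitute $m=n+D$
and use $m^{\nu q}e^{-\beta m/2}\le(2\nu q/\beta)^{\nu q}$ to get
\[
Z_q\le Ce^{\beta D}\sum_{m\ge1}m^pe^{-\beta m}(Cm^\nu)^q
\le Ce^{\beta D}(C_1q^\nu)^q
\]
for a deterministic $C_1$. Now choose $q+1=\lfloor(eC_1|\xi|)^{-1/\nu}\rfloor$,
which is at least $2$ for small $|\xi|$. Then \eqref{main} is at most
$Ce^{\beta D}e^{-(q+1)}$, as required.

3) By \eqref{wgrowth}, $\log\kappa_n=O(\psi(n))$. So
$\limsup_n\log(2/r_n)/\psi(n)$ is finite. It is $\theta$-invariant by
\eqref{shift}, and hence constant. Since $r_n$ is nonincreasing, there is a random
integer $D\ge0$ with $M_n\le2/r_n\le e^{C\psi(n+D)}$ for all $n\ge1$. Therefore
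\[
Z_q\le Ce^{\beta D}\sum_{m\ge1}e^{-\beta m+C(q+1)\psi(m)}
\le Ce^{\beta D}\exp\Big(\sup_{m\ge1}\big[2Cq\psi(m)-\beta m/2\big]\Big).
\]
Put $\Psi(q)=(q\lambda(q))^{1/(1-H)}$. The bracket is positive only if
$m^{1-H}\le Cq\lambda(m)$. This forces $m\le Cq^{2/(1-H)}$, hence
$\lambda(m)\le C\lambda(q)$, and hence $m\le C\Psi(q)$. For such $m$ we have
$q\psi(m)\le Cq\lambda(q)\Psi(q)^H=C\Psi(q)$. Thus $Z_q\le Ze^{C_1\Psi(q)}$ with
$Z=Ce^{\beta D}$.

Finally take $q+1=Q=\lfloor c_1\ell^{(1-H)/H}\lambda(\ell)^{-1/H}\rfloor$ with
$c_1\in(0,1)$. For large $\ell$ we have $Q\ge2$ and
$\lambda(Q)\le C\lambda(\ell)$, so
\[
\Psi(Q)/Q=Q^{H/(1-H)}\lambda(Q)^{1/(1-H)}\le Cc_1^{H/(1-H)}\ell .
\]
If $c_1$ is small, then $C_1\Psi(Q)\le Q\ell/2$. In that case \eqref{main} is at
most $Ze^{-Q\ell/2}\le Z\exp(-c(\ell/\lambda(\ell))^{1/H})$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Examples}
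In our examples the center variable $x$ solves a closed equation, and the stable
variable solves $\txtd y=(-y+\mu f(x))\,\txtd t$ with $\mu\in\{0,1\}$. Let $x_t$
be the solution starting at $\xi$. For $\mu=1$ and small $\xi$,
Lemma~\ref{lem:bvp} gives
\begin{equation}\label{hnex}
h_n(\xi)=\int_{-n}^0e^tf(x_t)~\txtd t .
\end{equation}
For $\mu=0$ the function $h^c=0$ describes a center manifold. To obtain a second
one, we cut off the nonlinearity of the center equation outside $\{|x|\le2\}$ if
necessary, and put
\[
h^*(\xi,\omega)=\sup_{t\le0}e^tg(x_t),\qquad g(x)=\min\{(|x|-1)^+,1\}.
\]
This function is continuous in $\xi$. If $|x_t|\le1$ on $[0,1]$, then
$h^*(x_1,\theta_1\omega)=e^{-1}h^*(\xi,\omega)$. Since $R_0\le1$, it follows that
$h^*$ satisfies Definition~\ref{def:cm}\,(ii) with $\rho=1$. We check (i) in each
case. Any approximation, polynomial or not, misses one of the two manifolds by at
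least $h^*/2$.

\begin{example}[Optimality in case (I)]
Fix $a\ge1$ and $p\ge0$. Let $G=0$ and consider, for
$x=(x^{(0)},\dots,x^{(p)})$,
\[
\dot x^{(i)}=-x^{(i+1)}\quad(i<p),\qquad
\dot x^{(p)}=-(x^{(0)})^{a+1},\qquad f(x)=(x^{(0)})^{a+1}.
\]
Then $X(\tau)=x^{(0)}_{-\tau}$ solves $\partial_\tau^{p+1}X=X^{a+1}$. Take
$\xi=z\mathbf e$ with $\mathbf e=(0,\dots,0,1)$ and $z>0$. For $z=1$, the solution
and its first $p$ derivatives are positive at small positive times. Comparison
with the exact solution $C(T-\tau)^{-(p+1)/a}$, for large $T$, shows that it blows
up at a finite time $T_*$. By scaling, the blow-up time for general $z$ is
$T_*z^{-1/\nu}$.

Picard iteration gives
\[
X(\tau)^{a+1}=\sum_{k\ge0}b_k\,z^{q_k}\tau^{m_k},\qquad b_k\ge0,\quad
q_k=a+1+ak,\quad m_k=(a+1)p+a\nu k .
\]
Because of the blow-up, $\limsup_kb_k^{1/k}>0$. For $\mu=1$, formula \eqref{hnex}
yields $\alpha_{q_k}(\mathbf e)=b_k\,m_k!$. Since $m_k=\nu q_k-O(1)$, we get
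\[
\|\alpha_q\|\ge(cq^\nu)^q\qquad\text{for infinitely many }q .
\]

Now let $\mu=0$. In a suitable norm, the backward flow grows at rate at most one
near zero. It therefore needs time at least $\log(1/|\xi|)-C$ to reach
$\{|x|=1\}$. Thus $h^*(\xi)\le C|\xi|$, and $h^*$ is a local center manifold in
case (I). The backward orbit of $z\mathbf e$ reaches $\{|x|=2\}$ before the
blow-up time, so
\[
h^*(z\mathbf e)\ge\exp(-T_*z^{-1/\nu}).
\]
Hence both estimates of Theorem~\ref{thm:main}\,2) are optimal up to constants,
for every $a$ and $p$.
\end{example}

In the remaining examples $W$ is a scalar fractional Brownian motion with Hurst
index $H\in(0,1)$.

\begin{example}[Divergence caused by the noise]
Let $\txtd x=x^3\,\txtd\bfW_t$, $f(x)=x^2$ and $\mu=1$. Without noise,
$h^c(\xi)=\xi^2$ is a center manifold. With noise,
$x_t^2=\xi^2/(1-2\xi^2W_t)$, and \eqref{hnex} gives
\[
\alpha_{2k+2}(1)=\int_{-\infty}^0e^t(2W_t)^k~\txtd t .
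\]
Since $W$ is unbounded, the $k$-th root of this integral tends to infinity along
even $k$. The Taylor series has radius of convergence zero almost surely.
\end{example}

\begin{example}[Optimality in case (II)]
Let $\txtd x=x\,\txtd\bfW_t$ and $f(x)=x^2/(1-x)$. This is covered by
Example~\ref{ex:M}\,2), and $x_t=\xi e^{W_t}$. By \eqref{lil} and \eqref{wgrowth},
there are almost surely arbitrarily large $T$ such that $W\ge\psi(T)$ on
$[-T-1,-T]$. Fix such a $T$.

For $\mu=1$, formula \eqref{hnex} gives
$\alpha_q(1)=\int_{-\infty}^0e^{t+qW_t}\,\txtd t$. With
$q=\lceil3T/\psi(T)\rceil$ we find $\log\alpha_q(1)\ge2T-1$, while
$(q\lambda(q))^{1/(1-H)}\le CT$. Hence, almost surely,
\[
\|\alpha_q\|\ge\exp\big(c(q\lambda(q))^{1/(1-H)}\big)
\qquad\text{for infinitely many }q .
\]
In particular, the series belongs to no Gevrey class.

For $\mu=0$, the bound $g(x)\le|x|$ shows that $h^*$ satisfies
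Definition~\ref{def:cm}\,(i) with $L=1+\sup_{t\le0}e^{t+W_t}$. By \eqref{lil},
$\log L_n=O(\psi(n))$, so we are in case (II). For $\xi=2e^{-\psi(T)}$ we have
$x_{-T}\ge2$ and $T\le C(\ell/\lambda(\ell))^{1/H}$. Therefore
\[
h^*(\xi,\omega)\ge e^{-T}\ge\exp\big(-C(\ell/\lambda(\ell))^{1/H}\big)
\]
along a sequence $\xi\to0$. Hence both estimates of Theorem~\ref{thm:main}\,3) are
optimal up to constants, including the iterated logarithms.
\end{example}

\subsection{Rough partial differential equations}
We work in the framework of \cite{GHN} and \cite[Section 3]{KNP}. Let
(\textbf{W}) hold with $\gamma\in(1/3,1/2)$. Let $A$ generate an analytic
semigroup $S$ on a monotone family of interpolation spaces
$(\cB_\zeta)_{\zeta\in\R}$, and put $\cX=\cB_\zeta$ for a fixed $\zeta$. Suppose
that the spectrum of $A$ in $\{\operatorname{Re}z\ge-\beta\}$ consists of finitely
many eigenvalues of finite algebraic multiplicity. At least one of them has real
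part zero, and those with nonzero real part have real part larger than $\beta$.

Let $F$ and $G$ be finite sums of $k$-linear maps with $k\ge a+1\ge2$, evaluated
on the diagonal. We assume that these maps are bounded from $\cB_\zeta^k$ to
$\cB_{\zeta-\delta_F}$ for $F$, and from $\cB_{\zeta-\vartheta}^k$ to
$\cB_{\zeta-\vartheta-\delta_G}^d$ for $G$. Here $\vartheta\in\{0,\gamma,2\gamma\}$,
$0\le\delta_F<1$ and $0\le\delta_G<\gamma$.

\begin{corollary}
For mild solutions of \eqref{rde} in this framework, a local center manifold in
case {\rm(I)} exists. Lemma~\ref{lem:coeff}\,1) and Theorem~\ref{thm:main}\,1) and
2) remain true.
\end{corollary}

\begin{proof}
Let $\cD_\zeta$ be the complexified space of controlled rough paths on an interval
of length at most one, with norm
\[
\|Y\|_{\infty,\cB_\zeta}+\|Y'\|_{\infty,\cB_{\zeta-\gamma}}
+\|Y'\|_{\gamma,\cB_{\zeta-2\gamma}}+\|R^Y\|_{2\gamma,\cB_{\zeta-2\gamma}}.
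\]
By \cite[Corollary 4.6]{GHN}, in the form stated in \cite[Section 3]{KNP}, the
rough convolution maps $\cD_{\zeta-\delta_G}$ to $\cD_\zeta$ with norm at most
$C(1+w)^2$. By the smoothing properties of $S$, the map $u\mapsto S(\cdot)u$ is
bounded from $\cB_\zeta$ to $\cD_\zeta$. For the same reason, the deterministic
convolution is bounded from $C([0,1];\cB_{\zeta-\delta_F})$ to $\cD_\zeta$.

Each $k$-linear term of $G$ maps $\cD_\zeta^k$ to $\cD_{\zeta-\delta_G}$ with norm
at most $C(1+w)^2$. Indeed, its Gubinelli derivative is given by the product rule.
Each term of its remainder contains one remainder or at least two increments, and
$\|Y\|_{\gamma,\cB_{\zeta-2\gamma}}\le C(1+w)\|Y\|_{\cD_\zeta}$.

The mild equation thus reads $Y=S(\cdot)u+Q(Y)$. Here $Q$ is a polynomial on
$\cD_\zeta$ whose terms have degree at least $a+1$ and norm at most $C(1+w)^4$.
For $|u|^a\le c(1+w)^{-4}$, the contraction principle gives a solution which is
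holomorphic in $u$ and satisfies
\[
\|Y-S(\cdot)u\|_{\cD_\zeta}\le C(1+w)^4|u|^{a+1}.
\]
By Cauchy's estimate, Lemma~\ref{lem:flow} holds with $K=C(1+w)^4$. This variable
has moments of all orders. Moreover \eqref{Mn} holds with $M_n\le C(1+n)^p$. The
remaining proofs use finite dimension only for $\cX^c$, in Brouwer's theorem. They
invert $\Phi$ only on $\cX^c\oplus\cX^u$. So they apply without change.
\end{proof}

\subsection{Comparison with other approximation results}
If $\cX^c$ and $\cX^s$ are one-dimensional, $\cX^u=\{0\}$ and $\txtD G(0)=0$, then
\eqref{hier} is the system
\[
\txtd\alpha_i=\big[(A^s-iA^c)\alpha_i+f_i\big]~\txtd t+g_i~\txtd\bfW_t
\]
of \cite{BR}, in the notation used there. By Lemma~\ref{lem:coeff} the stationary
solutions assumed in \cite{BR} always exist and are unique. By
Remark~\ref{rem:KN}, Theorem~\ref{thm:main} applies to their manifold with
$\nu=1$, and no smallness of the coefficients is needed.

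The constant in \cite{BR} is deterministic, whereas ours is random. This cannot be
avoided in general. Applying \eqref{main} with $q+1$ in place of $q$ shows that
every admissible constant is at least $\|\alpha_{q+1}(\omega)\|$. It also shows
that $\|\alpha_{q+1}(\omega)\|+1$ is admissible for
$|\xi|\le\min\{\rho,1/Z_{q+2}\}$. So we recover a deterministic constant whenever
one exists.

In finite dimensions, the Stratonovich noise $\sigma U\circ\txtd W_t$ of
\cite{CLW1} falls under Example~\ref{ex:M}\,2) with $H=1/2$. The leading-order
approximation is then replaced by one whose error is at most
$Z\exp(-c\ell^2/\log\log\ell)$.

If the linear parts do not commute, Theorem~\ref{thm:main}\,1) still holds at
every order, and \eqref{defZ} turns any bound on $M_n$ into a bound on $Z_q$. We
have not determined the growth of $M_n$ in this case beyond $M_n=e^{o(n)}$.

\appendix
\section{Existence of local center manifolds}\label{app}

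\begin{proof}[Proof of Lemma~\ref{lem:exist}]
We use the first choice in \eqref{K} for the assertion on case (I), and the second
choice otherwise. Put
\[
R(\omega)=\sup_{n\ge0}e^{-\beta n/4}M_n(\omega),\qquad
\sigma(\omega)=\Big(\frac{c_1}{K(\omega)R(\theta_1\omega)}\Big)^{1/a},
\]
where $c_1\in(0,1)$ is chosen below. By \eqref{shift} and \eqref{wgrowth}, $R$ and
$1/\sigma$ are tempered. Let $\tilde N_j$ be the composition of $N_j$ with the
radial retraction onto the ball of radius $\sigma(\theta_j\omega)$. By
Lemma~\ref{lem:flow}, its Lipschitz constant is at most
$2c_1/R(\theta_{j+1}\omega)$.

On real sequences $(u_k)_{k\in\Z}$ with finite norm
$\sup_ke^{-\beta|k|/2}|u_k|$, consider the map
\[
u\mapsto\Big(\Phi_{k,0}\xi+\sum_{j\in\Z}\cG(k,j+1)\tilde N_j(u_j)\Big)_{k\in\Z}.
\]
By \eqref{Mn} at $\theta_l\omega$,
\[
\|\cG^c(k,l)\|\le R(\theta_l\omega)e^{\beta|k-l|/4},\qquad
\|\cG^h(k,l)\|\le R(\theta_l\omega)e^{-3\beta|k-l|/4}.
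\]
Since $|l|=|k|-|k-l|$ whenever $\cG^c(k,l)\ne0$, it follows that
\[
e^{\beta(|j|-|k|)/2}\|\cG(k,j+1)\|\le
2e^{\beta/2}R(\theta_{j+1}\omega)\,e^{-\beta|k-j-1|/4}.
\]
If $c_1$ is small in terms of $\beta$, the map is a contraction with constant
$1/2$. Its fixed point vanishes for $\xi=0$ and is Lipschitz in $\xi$ with
constant $2R(\omega)$. Set $h^c(\xi,\omega)=P^h_0u_0$.

Letting $n\to\infty$ in \eqref{voc} shows that the fixed points are exactly the
orbits of finite norm of the truncated maps $\Phi_{j+1,j}+\tilde N_j$. Finiteness
of the norm is unaffected by a shift of the index. So the truncated maps carry the
graphs of $h^c$ into one another. Put $L=2R$ and $\rho=\sigma/L$. Then the
truncation is inactive on $\cM(\omega)$, and Definition~\ref{def:cm} is satisfied.

Under \eqref{N}, $R$ is constant and $\rho^{-a}=CK$. By \eqref{wgrowth} we are in
case (I). If $\log M_n=O(\psi(n))$, we use \eqref{shift} and
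$\psi(n+m)\le C(\psi(n)+\psi(m))$ to get
$\sup_{|t|\le m}\log R(\theta_t\omega)=O(\psi(m))$. Together with \eqref{wgrowth}
this gives case (II).
\end{proof}

\end{document}
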